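# A short proof of Miyazaki's level criterion for Hibi rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki characterized the level Hibi rings by a condition on zigzags in the underlying poset, and determined all degrees of the minimal generators of the canonical module. We prove both results in about a page. The earlier proofs construct a generator of top degree and verify that it is minimal. We instead write down a monomial of large degree and take any generator dividing it. The same proof applies to all monomial divisorial ideals. It also yields short proofs of Miyazaki's two theorems on Hibi rings of type 2.

## 1. Introduction

### The theorem

Let $H$ be a finite distributive lattice. Let $P$ be its poset of join-irreducible elements, including the least element $x_0$. The *Hibi ring* of $H$ over a field $K$ is

$$R=K\Big[\prod_{z\in I}T_z : I\text{ a nonempty down-set of }P\Big],$$

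graded by the exponent of $T_{x_0}$. It is Cohen–Macaulay. It is *level* if its canonical module $\omega$ is generated in a single degree.

Adjoin a greatest element to obtain $Q=P\cup\{\infty\}$. For $a\le b$ in $Q$, let $\ell(a,b)=\operatorname{rank}[a,b]$ be the length of a longest chain from $a$ to $b$. Put $r=\ell(x_0,\infty)$.

An *N-sequence* (a "sequence with condition N" in [M2]) is a possibly empty sequence $\sigma=(y_1,x_1,\dots,y_t,x_t)$ in $P$ such that

$$x_1\ne x_0,\qquad y_1>x_1<y_2>\cdots<y_t>x_t,\qquad x_j\not\le y_i\ \text{ for }1\le i<j\le t.$$

Set $y_{t+1}=\infty$. The *ascents* of $\sigma$ are the pairs $(x_i,y_{i+1})$ with $0\le i\le t$. Its *descents* are the pairs $(x_i,y_i)$ with $1\le i\le t$. Put

$$r(\sigma)=\sum_{i=0}^{t}\ell(x_i,y_{i+1})-\sum_{i=1}^{t}\ell(x_i,y_i),\qquad r_{\max}=\max_\sigma r(\sigma).$$

The $x_i$ are distinct, so there are finitely many N-sequences. The empty one has $r(\sigma)=r$.

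**Theorem 1** (Miyazaki [M2, Theorems 3.9 and 3.12, Corollary 3.5]). *The degrees of the minimal generators of $\omega$ are exactly $r,r+1,\dots,r_{\max}$. In particular, $R$ is level if and only if $r(\sigma)\le r$ for every N-sequence $\sigma$.*

### Previous work

Hibi [H] proved that $R$ is Gorenstein if and only if $P$ is pure. Miyazaki [M1] gave a sufficient condition for levelness. Ene, Herzog, Hibi and Saeedi Madani [EHHS, Theorem 4.1] proved that $r(y,x)\le r$ is necessary whenever $y$ covers $x$.

The original proof of Theorem 1 in [M2] has four parts:

1. A zigzag criterion sufficient for a monomial to be a minimal generator (Lemma 3.2).
2. Its converse, proved by decomposing the poset into alternating layers (Lemma 3.3).
3. The construction of generators of degree exactly $r_{\max}$ from an extremal N-sequence, verified by exchange arguments on sequences (Definition 3.6, Lemmas 3.7 and 3.8). This is the longest part.
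4. A truncation that lowers degrees, justified using parts 1 and 2 (Lemma 3.11).

Miyazaki later treated all symbolic powers $\omega^{(n)}$, $n\in\mathbb Z$ [M3, §3]. That proof shortens part 3 by introducing "reduced" N-sequences, but keeps all four parts. Haase, Kohl and Tsuchiya [HKT] recall Miyazaki's results and give a different criterion, in terms of negative cycles in weighted digraphs. I know of no other proof of Theorem 1.

### What is new

The proof below needs neither part 1 nor part 3, and uses no properties of extremal or reduced sequences.

Miyazaki makes the *ascents* of a sequence tight, in the sense defined in §2, in order to certify minimality. We make only the *descents* tight. Condition N puts the descents in separate blocks of the poset, so a one-line formula does this for every N-sequence. Tightness passes to divisors, so minimality need not be checked. This is Step 1. The device of passing to a generator that divides a test monomial appears for a single cover relation in [EHHS], and prescribing tight cover relations also underlies [HKT].

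Step 2 is the idea of Miyazaki's part 2, with a shortest path in place of the layers. Step 3 uses his truncation, but justifies it by a single identity that involves no sequences.

The whole proof is in §2. Sections 3 and 4 give further consequences.

## 2. Proof of Theorem 1

### Setup

The only properties of the integer-valued function $\ell$ that the argument uses are

$$\ell(a,a)=0,\qquad \ell(a,b)+\ell(b,c)\le \ell(a,c)\quad(a\le b\le c).\tag{1}$$

For $\nu:Q\to\mathbb Z$, write $\nu[a,b]=\nu(a)-\nu(b)$ and $\deg\nu=\nu(x_0)$. Among the maps with $\nu(\infty)=0$, let $\mathcal S$ consist of the order-reversing ones. Let $\mathcal T$ consist of the strictly order-reversing ones, or equivalently those satisfying

$$\nu[a,b]\ge\ell(a,b)\quad\text{for all }a\le b.\tag{2}$$

Our only outside input is the standard description, due to Hibi [H] and Stanley [S], from which [M2] also starts:

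$$R=\bigoplus_{\lambda\in\mathcal S}KT^\lambda,\qquad \omega=\bigoplus_{\nu\in\mathcal T}KT^\nu,\qquad\text{where } T^\nu=\prod_{z\in P}T_z^{\nu(z)}.$$

For $\mu,\nu\in\mathcal T$, say that $\mu$ *divides* $\nu$ if $\nu-\mu\in\mathcal S$. Call $\nu$ a *generator* if it has no divisor but itself. The generators correspond to the minimal monomial generators of $\omega$. A proper divisor has smaller degree, and all degrees are at least $r$ by (2). So every element of $\mathcal T$ is divisible by a generator.

Call a pair $a\le b$ *tight* for $\nu$ if equality holds in (2). **Tightness passes to divisors**, because $\ell(a,b)\le\mu[a,b]\le\nu[a,b]$ whenever $\mu$ divides $\nu$.

For any $\nu\in\mathcal T$ and any N-sequence $\sigma$, telescoping gives

$$\deg\nu=\sum_{i=0}^{t}\nu[x_i,y_{i+1}]-\sum_{i=1}^{t}\nu[x_i,y_i].\tag{3}$$

By (2), it follows that $\deg\nu\ge r(\sigma)$ if all descents are tight, and $\deg\nu\le r(\sigma)$ if all ascents are tight.

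### Step 1. For every N-sequence $\sigma$, some generator has degree at least $r(\sigma)$

For $z\in Q$, let $k(z)$ be the least $i\in\{1,\dots,t+1\}$ with $z\le y_i$. The map $k$ is order-preserving. Take a large integer $M$ (any $M\ge3\max|\ell|$ will do) and put

$$\tau(z)=\ell(z,y_{k(z)})+M\,(t+1-k(z)).\tag{4}$$

Then $\tau(\infty)=0$. Inequality (2) holds for $\tau$ by (1) if $k(a)=k(b)$, and by the choice of $M$ if $k(a)<k(b)$. So $\tau\in\mathcal T$.

Condition N gives $k(x_i)=i$ for $1\le i\le t$, and hence also $k(y_i)=i$. Thus $\tau[x_i,y_i]=\ell(x_i,y_i)$: every descent is tight for $\tau$. The descents are then tight for any generator dividing $\tau$, so such a generator has degree at least $r(\sigma)$.

### Step 2. Every generator $\nu$ has degree at most $r_{\max}$

Form a digraph on $Q$. It has a down-arrow $b\to a$ for every pair $a<b$, and an up-arrow $a\to b$ for every pair $a<b$ that is tight for $\nu$. The set $I$ of vertices reachable from $x_0$ is a nonempty down-set.

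Suppose $\infty\notin I$. Then the indicator function $\mathbf 1_I$ lies in $\mathcal S$. Subtracting it from $\nu$ lowers $\nu[a,b]$ only when $a\in I$ and $b\notin I$, and then by $1$. Such a pair $a<b$ is not tight. Hence $\nu-\mathbf 1_I\in\mathcal T$ is a proper divisor of $\nu$, a contradiction.

So there is a path from $x_0$ to $\infty$. Take a shortest one. Two consecutive down-arrows could be replaced by one, and so could two consecutive up-arrows, by (1) and (2). The path therefore has the form

$$x_0<y_1>x_1<\cdots<y_t>x_t<\infty,$$

with distinct vertices. A relation $x_j\le y_i$ with $i<j$ would give a shortcut $y_i\to x_j$. So the interior vertices form an N-sequence $\sigma$. Its ascents are tight, and hence $\deg\nu\le r(\sigma)\le r_{\max}$.

Steps 1 and 2 show that the largest degree of a generator is $r_{\max}$. The map $\rho(z)=\ell(z,\infty)$ lies in $\mathcal T$ by (1). It has the least possible degree $r$, so it is a generator. **This proves the level criterion.**

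### Step 3. If $\nu$ is a generator of degree $d>r$, there is one of degree $d-1$

By (2), every element of $\mathcal T$ is pointwise at least $\rho$. Condition (2) is preserved by adding constants and by taking pointwise maxima and minima. Hence $\nu'=\max(\nu-1,\rho)$ lies in $\mathcal T$, and it has degree $d-1$.

Suppose $\nu'=\mu+\lambda$ with $\mu\in\mathcal T$ and $\lambda\in\mathcal S$. Then

$$\nu-\lambda=\min(\nu,\mu+1).$$

Indeed, at a point where $\nu>\rho$, we have $\nu-\lambda=\mu+1$ and $\lambda\ge0$. At a point where $\nu=\rho$, we have $\mu+\lambda=\rho$, which forces $\lambda=0$ and $\mu=\nu$ there.

The identity shows that $\nu-\lambda\in\mathcal T$. As $\nu$ is a generator, $\lambda=0$. So $\nu'$ is a generator, and Theorem 1 follows. ∎

## 3. All monomial divisorial ideals

Give each cover relation $a\lessdot b$ of $Q$ an arbitrary integer weight $w(a,b)$. Let $D_w$ be the $R$-module spanned by the Laurent monomials $T^\nu$ with $\nu(\infty)=0$ and $\nu[a,b]\ge w(a,b)$ for all covers. The covers correspond to the facets of the cone of $R$, so these modules are the monomial divisorial fractional ideals of $R$ (see [BG, Chapter 4]).

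Let $\ell_w(a,b)$ be the largest total weight of a saturated chain from $a$ to $b$. Define $r_w(\sigma)$ like $r(\sigma)$, with $\ell_w$ in place of $\ell$.

**Theorem 2.** *The degrees of the minimal generators of $D_w$ are exactly the integers from $\ell_w(x_0,\infty)$ to $\max_\sigma r_w(\sigma)$.*

*Proof.* The function $\ell_w$ satisfies (1), and the inequalities defining $D_w$ are equivalent to (2) for $\ell_w$. With $\mathcal T$ defined by (2), the proof in §2 applies word for word. ∎

For constant weight $n$ one has $D_w=\omega^{(n)}$. In that case the result is in [M3, §3], with the maximum taken over reduced sequences.

## 4. Type 2

The other theorems of [M2] describe when $R$ has type 2, that is, exactly two generators. We return to $\ell=\operatorname{rank}$ and put $h(z)=\ell(x_0,z)$.

**Theorem 3** (Miyazaki [M2, Theorems 4.2 and 5.1]).

**(A)** *$R$ is level of type 2 if and only if some $z\in P$ satisfies:*

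- (A1) $h(z)+\rho(z)=r-1$;
- (A2) $Q\setminus\{z\}$ is pure of rank $r$;
- (A3) $[x_0,z]$ and $[z,\infty]$ are pure.

**(B)** *$R$ is non-level of type 2 if and only if some $x,y\in P\setminus\{x_0\}$ satisfy:*

- (B1) $x\lessdot y$;
- (B2) $h(y)+\rho(x)=r+2$;
- (B3) $Q=[x_0,y]\cup[x,\infty]$;
- (B4) $h(a)+\ell(a,b)+\rho(b)=r$ for all $a\le b$ in $Q$ with $(a,b)\ne(x,y)$.

For $a\le b$, put $s(a,b)=\rho[a,b]-\ell(a,b)\ge0$. We use three facts.

**(i)** Applying (3) to $\rho$ gives
$$r(\sigma)=r+\sum_{\text{descents}}s-\sum_{\text{ascents}}s.$$

**(ii)** By (2), each $\nu\in\mathcal T$ satisfies $\rho\le\nu\le\deg\nu-h$ pointwise. Every element of $\mathcal T$ of degree $r$, in particular $r-h$, is a generator.

**(iii)** Every pair $a\le b$ is tight for some generator. Use $\rho$ if $a=b$ or $b=\infty$, use $r-h$ if $a=x_0$, and otherwise apply Step 1 to the N-sequence $(b,a)$. Consequently, if the only generators are $\rho$ and $\rho+\mathbf 1_A$, then $s(a,b)=1$ when $a\notin A$ and $b\in A$, and $s(a,b)=0$ otherwise.

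### Proof of (A)

Suppose the generators are $\rho$ and $\nu\neq\rho$, both of degree $r$. Choose $z$ minimal with $\nu(z)>\rho(z)$, so that $z\ne x_0,\infty$. For $a<z$ we have $\rho(a)=\nu(a)>\nu(z)\ge\rho(z)+1$. Thus $\rho+\mathbf 1_{\{z\}}$ lies in $\mathcal T$ and has degree $r$, so it equals $\nu$. By (ii), $r-h=\nu$, which gives (A1).

By (iii), $\rho$ drops by $2$ along covers with upper end $z$, and by $1$ along all other covers. This gives (A3).

If $a<b$ in $Q\setminus\{z\}$, then $s(a,b)=0$. So $\rho$ drops by $1$ at every step of a longest chain from $a$ to $b$, and this chain avoids $z$. Hence every cover of $Q\setminus\{z\}$ is a cover of $Q$ with drop $1$. This gives (A2).

Conversely, assume (A1)–(A3). By (A2), any $a\le b$ in $Q\setminus\{z\}$ lie on a chain of length $r$, so $s(a,b)=0$ and $h(a)+\rho(a)=r$. With (A1), this gives $r-h=\rho+\mathbf 1_{\{z\}}$. By (A3), $s(z,b)=0$ for $b\ge z$. Also by (A3), for $a<z$ we have
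$$\ell(a,z)=h(z)-h(a)=\rho[a,z]-1.$$

So for $a<b$, the value $s(a,b)$ depends only on $b$, and it vanishes for $b=\infty$. The sums in (i) cancel, and $R$ is level by Theorem 1. By (ii), the generators are exactly $\rho$ and $\rho+\mathbf 1_{\{z\}}$. ∎

### Proof of (B)

Suppose $R$ is non-level of type 2. By Theorem 1, the generators are $\rho$ and some $\nu$ of degree $r+1$. By (ii), $h=r-\rho$ and $\nu=\rho+\mathbf 1_A$, where $x_0\in A$ and $\infty\notin A$.

Since $\rho$ does not divide $\nu$, there are $x<y$ with $x\notin A$ and $y\in A$. Take any such pair. It is not tight for $\rho$, so $\nu$ divides every element of $\mathcal T$ for which it is tight. Two such elements, with $M=3r$, are the map (4) for $\sigma=(y,x)$ and its mirror image:

$$\tau(z)=\begin{cases}M+\ell(z,y)&z\le y,\\ \rho(z)&z\not\le y,\end{cases}\qquad
\tau'(z)=\begin{cases}\rho(x)-\ell(x,z)&z\ge x,\\ M-h(z)&z\not\ge x.\end{cases}$$

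If $z\not\le y$, then $(z,\infty)$ is tight for $\tau$, hence for $\nu$, and so $z\notin A$. If $z\not\ge x$, then $(x_0,z)$ is tight for $\tau'$, hence for $\nu$, and so $z\in A$. Thus $y$ is the greatest element of $A$, and $x$ is the least element of $Q\setminus A$.

This gives (B3) and shows that the pair $(x,y)$ is unique. An element strictly between $x$ and $y$ would give a second such pair, so (B1) holds. By (iii), $s(x,y)=1$ and $s$ vanishes on all other pairs. Since $h=r-\rho$, these statements are (B2) and (B4).

Conversely, assume (B1)–(B4). Taking $a=b$ in (B4) gives $h=r-\rho$. Then (B1), (B2) and (B4) say that $s(x,y)=1$ and that $s$ vanishes on all other pairs. The descents of an N-sequence are distinct, so (i) gives $r_{\max}=r(y,x)=r+1$. By Theorem 1, the generator degrees are $r$ and $r+1$.

By (ii), $\rho$ is the only generator of degree $r$, and a generator of degree $r+1$ has the form $\rho+\mathbf 1_A$. It is not divisible by $\rho$, so some pair $a<b$ has $a\notin A$ and $b\in A$. By (2), every such pair has $s(a,b)\ge1$ and therefore equals $(x,y)$. Hence $A$ contains $[x_0,y]\setminus\{x\}$ and is disjoint from $[x,\infty]\setminus\{y\}$. By (B3), this determines $A$. So $R$ is non-level of type 2. ∎

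## References

[BG] W. Bruns and J. Gubeladze, *Polytopes, Rings, and K-Theory*, Springer, 2009.

[EHHS] V. Ene, J. Herzog, T. Hibi and S. Saeedi Madani, *Pseudo-Gorenstein and level Hibi rings*, J. Algebra 431 (2015). arXiv:1405.6963.

[HKT] C. Haase, F. Kohl and A. Tsuchiya, *Levelness of order polytopes*, SIAM J. Discrete Math. 34 (2020). arXiv:1805.02967.

[H] T. Hibi, *Distributive lattices, affine semigroup rings and algebras with straightening laws*, in *Commutative Algebra and Combinatorics*, Adv. Stud. Pure Math. 11 (1987), 93–109.

[M1] M. Miyazaki, *A sufficient condition for a Hibi ring to be level and levelness of Schubert cycles*, Comm. Algebra 35 (2007). arXiv:math/0501390.

[M2] M. Miyazaki, *On the generators of the canonical module of a Hibi ring: a criterion of level property and the degrees of generators*, J. Algebra 480 (2017). arXiv:1606.04380.

[M3] M. Miyazaki, *Fiber cones, analytic spreads of the canonical and anticanonical ideals and limit Frobenius complexity of Hibi rings*, J. Math. Soc. Japan 72 (2020). arXiv:1804.01046.

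[S] R. P. Stanley, *Hilbert functions of graded algebras*, Adv. Math. 28 (1978), 57–83.
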